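\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{keyproposition}{Key Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\owe}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rad}{rad}

\title{A K\"unneth theorem for derived equivalences of resolutions of compound $A_n$-singularities}
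\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\to Y$ be a crepant resolution of type $A$, in any dimension, and let $M$ be an arbitrary smooth projective variety. We prove that every autoequivalence of the derived category of $X\times M$ over $Y$ is an external product, up to a standard functor. This determines the autoequivalence group of the product of a Calabi--Yau manifold and a surface of general type with $A_n$-configurations, in terms of the group of the Calabi--Yau factor.
\end{abstract}

\section{Introduction}

For a smooth complex projective variety $X$, write $D(X)$ for its bounded derived category of coherent sheaves. The group $\Auteq D(X)$ of autoequivalences has a subgroup $A(X)$ of \emph{standard} ones, generated by automorphisms, line bundles and shifts. There are no others if $K_X$ or $-K_X$ is ample \cite{BO01}.

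Non-standard autoequivalences come from subvarieties on which the canonical class is numerically trivial, and two opposite situations have been studied. In the first, these subvarieties can be contracted. The basic example is a $-2$-curve $C$ on a surface, with its spherical twists $T_{\owe_C(a)}$ \cite{ST01}. Ishii and Uehara \cite{IU05} proved that these twists and $A(S)$ generate $\Auteq D(S)$ when $S$ is a surface of general type whose canonical model has only $A_n$-singularities; see also \cite{IUU10,BP14}. In the second situation the canonical class of the whole variety $M$ is numerically trivial. Here the group is known for abelian varieties \cite{Orl02} and for K3 surfaces of Picard rank one \cite{BB17}, but it is out of reach for a general Calabi--Yau or hyperk\"ahler manifold.

On a variety of intermediate Kodaira dimension the two situations occur together, and one has to know whether they interact. The first case to settle is that of a product.

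\begin{problem}\label{problem}
Is every autoequivalence of $D(X\times M)$ built from standard functors and external products $\Psi\boxtimes\Xi$ of autoequivalences of the factors?
\end{problem}

It is not hard to obtain a product structure away from the exceptional locus $Z\subset X$. This does not settle the problem, because an autoequivalence can be non-trivial and yet be the identity outside a subset of large codimension, as the $\PP$-twists of \cite{HT06} show. The difficulty lies on $Z\times M$. The method of \cite{IU05} depends on Serre duality in dimension two and on a list of the pure sheaves on $Z$, and neither is available on $Z\times M$.

We answer Problem \ref{problem} for the following class of first factors. A \emph{crepant resolution} is a birational morphism $f:X\to Y$ of projective varieties with $X$ smooth, $Y$ normal, $K_Y$ Cartier and $K_X=f^*K_Y$. Then $Y$ has rational, hence Cohen--Macaulay, singularities, and $f$ is an isomorphism over the smooth locus $U\subset Y$.

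\begin{definition}\label{def:A}
A crepant resolution $f:X\to Y$ of dimension $d$ is \emph{of type $A$} if the following holds at every singular point $y\in Y$. Put $R=\widehat{\owe}_{Y,y}$. There are $t_1,\dots,t_{d-1}\in R$ such that
\begin{enumerate}
\item $R/(t_1,\dots,t_{d-1})\cong\CC[[u,v]]/(uv)$;
\item the zero scheme of the $t_j$ in $X\times_Y\Spec R$ is a reduced nodal chain
\[
C=C_0\cup C_1\cup\dots\cup C_n\cup C_{n+1},
\]
where $C_1,\dots,C_n\cong\PP^1$, and $C_0,C_{n+1}$ map isomorphically onto the two branches of $uv=0$.
\end{enumerate}
\end{definition}

\begin{example}
Let $g_0,\dots,g_n\in\CC[[t_1,\dots,t_{d-1}]]$ vanish to order one at the origin. The compound $A_n$-singularity $uv=g_0\cdots g_n$ has a crepant resolution with charts $u_iv_i=g_i$, glued by $u_{i+1}=v_i^{-1}$, where $u=u_0$ and $v=v_n$. Setting $t=0$ gives the required chain. Minimal resolutions of $A_n$-singularities on surfaces, Atiyah flops and Reid's pagodas are special cases.
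\end{example}

If $V'$ and $V$ map to a variety $B$, we call an equivalence $D(V')\to D(V)$ an equivalence \emph{over $B$} if its kernel is set-theoretically supported on $V'\times_BV$. Our main result puts no condition on the second factor.

\begin{theorem}\label{thm:relative}
Let $f:X\to Y$ and $f':X'\to Y$ be crepant resolutions, with $f$ of type $A$. Let $M$ and $M'$ be smooth projective varieties. Then every equivalence $\Phi:D(X'\times M')\to D(X\times M)$ over $Y$ has the form
\begin{equation}\label{eq:main}
\Phi\cong\tau_*\circ(\otimes\mc L)\circ(\Psi\boxtimes\Xi).
\end{equation}
Here $\Psi:D(X')\to D(X)$ and $\Xi:D(M')\to D(M)$ are equivalences, $\mc L\in\Pic(X\times M)$, and $\tau$ is the automorphism of $X\times M$ given by a morphism $X\to\Aut^0M$.
\end{theorem}

To describe the whole group of autoequivalences, consider the condition
\begin{equation}\tag{$*$}
\text{every curve }\Gamma\subset X\text{ with }K_X\cdot\Gamma=0\text{ is contracted by }f.
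\end{equation}
It holds if $K_X$ or $-K_X$ is nef and big and $f$ is the morphism to the canonical or anticanonical model.

\begin{theorem}\label{thm:absolute}
Let $f:X\to Y$ and $f':X'\to Y'$ be crepant resolutions satisfying $(*)$, with $f$ of type $A$. Let $M$ and $M'$ be smooth projective varieties with numerically trivial canonical classes. Then every equivalence $D(X'\times M')\to D(X\times M)$ has the form \eqref{eq:main}. If moreover $H^1(\owe_M)=H^0(T_M)=0$, then
\[
\Auteq D(X\times M)\cong\bigl(\Auteq D(X)\times\Auteq D(M)\bigr)\big/\bigl\langle([1],[-1])\bigr\rangle .
\]
\end{theorem}

\begin{corollary}\label{cor:surface}
Let $S$ be a smooth projective surface of general type whose canonical model has only $A_n$-singularities. Let $M$ be a smooth projective variety with numerically trivial canonical class. Then $\Auteq D(S\times M)$ is generated by $A(S\times M)$, by $\id\boxtimes\Auteq D(M)$, and by the functors $T_{\owe_C(a)}\boxtimes\id$, where $C\subset S$ is a $-2$-curve and $a\in\ZZ$.
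\end{corollary}

When $M$ is a point this is \cite[Theorem 1.5]{IU05}, which we use rather than reprove. When $M$ is an abelian variety or a K3 surface of Picard rank one, all the groups appearing in the corollary are known.

These results fall short of a description of $\Auteq D(X)$ for all varieties. They give no information on $\Auteq D(M)$ itself, and the proof covers neither singularities of type $D$ or $E$ nor fibrations whose fibres vary in moduli.

Everything rests on the following statement about a single object.

\begin{keyproposition}
Let $f:X\to Y$ be of type $A$, let $M$ be a smooth projective variety, and let $p\in M$. Suppose that $E\in D(X\times M)$ satisfies the following.
\begin{enumerate}
\item For every affine open set $\Spec R_0\subset Y$, the groups $\Hom^i(E,E)$, computed over $\Spec R_0$, are free $R_0$-modules.
\item The restriction of $E$ to $U\times M$ is a line bundle on $U\times\{p\}$.
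\end{enumerate}
Then $\Supp E\subset X\times\{p\}$.
\end{keyproposition}

\paragraph{Strategy for the proof of Key Proposition.}
We restrict $E$ to $C\times M$ and cut $C$ at its nodes. Let $V$ be the restriction of $E$ to the copies of $M$ over the nodes. Condition (1) forces $\End V$ to be the sum of two subalgebras, coming from the even and the odd components of $C$. Suppose that the support of $V$ contains a point $q\ne p$ of $M$. A dimension count then gives a direct summand of $E$ on one component which has exactly one indecomposable summand at the nodes whose support contains $q$. On the other hand, (1) and (2) give $E$ a logarithmic connection along $C$. On the summand just found, its residue at $q$ has a single eigenvalue, so the support propagates along the component. This is impossible. No classification of objects on $M$ is needed.

Describing complexes on a nodal curve by gluing data on its normalization is the method of \cite{DG01,BD04}. When $M$ is a point, the resulting classification by arcs and loops \cite{HKK17} is used to compute autoequivalences of cycles of rational curves in \cite{Opp20}, and Fukaya categories of surfaces with coefficients are studied in \cite{HKS21}. The summand above can be thought of as the end of an arc. Our use of $\Hom^1$ is in the spirit of Mukai's lemma \cite{Muk87}.

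\paragraph{Construction of this article.}
Section \ref{sec:main} deduces the theorems from Key Proposition. Section \ref{sec:tools} contains the dimension count and the facts on connections, and Section \ref{sec:key} proves Key Proposition.

\paragraph{Notation and Convention.}
Varieties are irreducible and defined over $\CC$, points are closed unless called generic, and functors, including restrictions, are derived. We write $\End=\Hom^0$. A \emph{skyscraper} is the structure sheaf $\owe_z$ of a point, placed in degree zero.

An equivalence $\Phi:D(V')\to D(V)$ of smooth projective varieties has a kernel $\mc P$ \cite{Orl97}. The kernel of $\Phi^{-1}$ has the same support, and the fibre of $\Supp\mc P$ over $z\in V'$ is $\Supp\Phi(\owe_z)$. We use the following standard facts; see \cite{Kaw02} and \cite[Corollary 5.23 and \S6.1]{Huy06}.
\begin{itemize}
\item[(F1)] Both projections from $\Supp\mc P$ are surjective with connected fibres. The pull-backs of $K_{V'}$ and $K_V$ have the same degree on every curve in $\Supp\mc P$.
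\item[(F2)] The set of $z\in V'$ for which $\Phi(\owe_z)$ is a skyscraper is open. Over this set, $\mc P$ is a line bundle on the graph of a morphism.
\end{itemize}
We also use the following, which is proved by taking cones one element at a time.
\begin{itemize}
\item[(F3)] Let $E,E'$ be perfect complexes on a scheme, and let $r_1,\dots,r_e$ be functions that form a regular sequence on the structure sheaf and on every $\Hom^i(E,E')$. If $Z$ is their zero scheme, restriction induces
\[
\Hom^i(E,E')/(r_1,\dots,r_e)\cong\Hom^i(E|_Z,E'|_Z).
\]
\end{itemize}

\section{Main results}\label{sec:main}

In this section we assume Key Proposition.

\subsection{Equivalences over a base}

\begin{lemma}\label{lem:linear}
Let $\Phi:D(V')\to D(V)$ be an equivalence over $B$. Let $V_0'$ and $V_0$ be the preimages of an affine open set $\Spec R_0\subset B$. Then $\Phi$ restricts to an $R_0$-linear equivalence $D(V'_0)\to D(V_0)$.
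\end{lemma}

\begin{proof}
The part of $\Supp\mc P$ over $V_0'$ equals the part over $V_0$. So the kernels of $\Phi$ and $\Phi^{-1}$ restrict to mutually inverse kernels on $V_0'\times V_0$, whose supports are proper over both factors. Let $\mc P_0$ be the restriction of $\mc P$. Convolution with its inverse gives a ring isomorphism $\End\mc P_0\cong\End\owe_\Delta=H^0(\owe_{V_0})$, and this ring is reduced. For $r\in R_0$, the difference of the two pull-backs of $r$ to $V'_0\times V_0$ vanishes on $\Supp\mc P_0$. It therefore acts nilpotently on $\mc P_0$, and so acts as zero.
\end{proof}

The next lemma will be applied twice, once to each factor.

\begin{lemma}\label{lem:fibre}
Let $T',T,N',N$ be smooth projective varieties. Let $T'\to B$ and $T\to B$ be morphisms which are isomorphisms over a non-empty open set $B^\circ\subset B$. Let $\Phi:D(T'\times N')\to D(T\times N)$ be an equivalence over $B$. For $b\in B^\circ$ define
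\[
\Xi_b:D(N')\to D(N),\qquad \Xi_b(W)=\Phi(\owe_{T'}\boxtimes W)|_{\{b\}\times N}.
\]
Then $\Xi_b$ is an equivalence. Over $B^\circ$, the kernel of $\Phi\circ(\id\boxtimes\Xi_b^{-1})$ is a line bundle on the graph of an automorphism of $B^\circ\times N$ given by a morphism $B^\circ\to\Aut^0N$.
\end{lemma}

\begin{proof}
Choose an affine neighbourhood $\Spec R_0\subset B^\circ$ of $b$ on which the ideal of $b$ is generated by a regular sequence. Over it, Lemma \ref{lem:linear} gives $R_0$-linear isomorphisms
\[
R_0\otimes\Hom^i(W,W')\cong\Hom^i\bigl(\Phi(\owe\boxtimes W),\Phi(\owe\boxtimes W')\bigr).
\]
By (F3), $\Xi_b$ is fully faithful. Its right adjoint is
\begin{equation}\label{eq:adjoint}
G\longmapsto \mathrm{pr}_{N'*}\Phi^{-1}(\owe_b\boxtimes G).
\end{equation}
The object $\Phi^{-1}(\owe_b\boxtimes G)$ is supported on $\{b\}\times N'$, and $\mathrm{pr}_{N'*}$ is exact and faithful on sheaves with this support. Hence the adjoint kills no non-zero object, and $\Xi_b$ is an equivalence.

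Put $\Phi_b=\Phi\circ(\id\boxtimes\Xi_b^{-1})$. For $\Phi_b$ the functor \eqref{eq:adjoint} is the identity. So for $q\in N$, the object $\Phi_b^{-1}(\owe_{(b,q)})$ is supported on $\{b\}\times N$ and pushes forward to $\owe_q$. This means that
\begin{equation}\label{eq:fix}
\Phi_b(\owe_{(b,q)})\cong\owe_{(b,q)}\qquad\text{for all }q\in N.
\end{equation}

Let $\Omega_b$ be the set of $c\in B^\circ$ such that $\Phi_b(\owe_{(c,q)})$ is a skyscraper for every $q\in N$. It contains $b$, and it is open by (F2) and the properness of $N$. For $c\in\Omega_b$, every skyscraper on $\{c\}\times N$ occurs in this way. Otherwise its preimage under $\Phi_b$ would be a non-zero object supported on $\{c\}\times N$ and orthogonal to all skyscrapers there.

It follows that if $\Omega_b$ meets $\Omega_{b'}$, then the collections $\{\Xi_b^{-1}(\owe_q)\}_{q\in N}$ and $\{\Xi_{b'}^{-1}(\owe_q)\}_{q\in N}$ agree up to isomorphism, and so $\Omega_b=\Omega_{b'}$. Since $B^\circ$ is connected, $\Omega_b=B^\circ$.

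By (F2), the kernel of $\Phi_b$ over $B^\circ$ is a line bundle on the graph of a bijective $B^\circ$-morphism from $B^\circ\times N$ to itself. Such a morphism is an automorphism, so it corresponds to a morphism $B^\circ\to\Aut N$. By \eqref{eq:fix} this takes $b$ to the identity, so its image lies in $\Aut^0N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:relative}}

\emph{Step 1: the smooth locus.}
Apply Lemma \ref{lem:fibre} with $B=Y$, $B^\circ=U$ and $(N',N)=(M',M)$. We obtain an equivalence $\Xi:D(M')\to D(M)$ and a morphism $\tau:U\to G=\Aut^0M$.

We claim that $\tau$ extends to $Y$. By Chevalley's theorem there is an affine morphism $G\to G'$ to an abelian variety. Since $X$ is smooth, the composite $U\to G'$ extends to $X$. The fibres of $f$ are points or chains of rational curves, so this extension factors through $Y$. Now $\tau$ is a section over $U$ of the affine morphism $G\times_{G'}Y\to Y$. It extends because $Y$ is normal and $Y\setminus U$ has codimension at least two.

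Thus $\tau$ defines an automorphism of $X\times M$. Put
\[
\Phi_1=\tau_*^{-1}\circ\Phi\circ(\id\boxtimes\Xi^{-1}):D(X'\times M)\to D(X\times M).
\]
This is an equivalence over $Y$. Over $U$, its kernel is a line bundle on the diagonal of $U\times M$.

\emph{Step 2: $\Phi_1$ is an equivalence over $M$.}
For $p\in M$ and $L\in\Pic X'$, put $E=\Phi_1(L\boxtimes\owe_p)$. Condition (2) of Key Proposition holds by Step 1. Since $f'_*\owe_{X'}=\owe_Y$ in the derived sense, Lemma \ref{lem:linear} gives
\[
\Hom^i(E,E)\cong R_0\otimes\textstyle\bigwedge^iT_pM
\]
over any affine open set $\Spec R_0\subset Y$. So condition (1) holds too, and $E$ is supported on $X\times\{p\}$. Line bundles generate $D(X')$ under shifts, cones and direct summands. Hence $\Phi_1(\owe_{(x',p)})$ is supported on $X\times\{p\}$ for every $x'\in X'$, as required.

\emph{Step 3: the first factor.}
Apply Lemma \ref{lem:fibre} to $\Phi_1$ with $T'=T=B=B^\circ=M$ and $(N',N)=(X',X)$. For a point $p_0\in M$ we obtain an equivalence
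\[
\Psi(F)=\Phi_1(F\boxtimes\owe_M)|_{X\times\{p_0\}}
\]
such that the kernel of $\Phi_1\circ(\Psi^{-1}\boxtimes\id)$ is a line bundle on the graph of an automorphism $\rho$ of $X\times M$. By Step 1, $\Psi(\owe_x)\cong\owe_x$ for $x\in U$. So $\rho$ is the identity on $U\times M$, and hence everywhere. Therefore $\Phi_1\cong(\otimes\mc L)\circ(\Psi\boxtimes\id)$ for a line bundle $\mc L$, which gives \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:absolute}}

Let $\Sigma$ be the support of the kernel of an equivalence $\Phi$. By $(*)$, a curve in $X\times M$ has canonical degree zero if and only if it maps to a point of $Y$. The same holds for $X'\times M'$ and $Y'$. By (F1), the two maps $\Sigma\to Y'$ and $\Sigma\to Y$ are surjective, have connected fibres, and contract the same curves. Hence they have the same fibres.

The image of $\Sigma$ in $Y'\times Y$ therefore maps bijectively to both factors. As these are normal, it is the graph of an isomorphism $\sigma:Y'\to Y$. Theorem \ref{thm:relative}, applied to $f$ and $\sigma\circ f'$, proves the first assertion.

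Now suppose that $H^1(\owe_M)=H^0(T_M)=0$. Then $\tau=\id$ and $\Pic(X\times M)=\Pic X\times\Pic M$, so every autoequivalence is an external product. Suppose that $\Psi\boxtimes\Xi\cong\id$. Then $\Psi(\owe_x)\boxtimes\Xi(\owe_p)\cong\owe_{(x,p)}$ for all $x$ and $p$. After moving a shift from one factor to the other, $\Psi$ and $\Xi$ fix every skyscraper. By (F2) they are given by line bundles, and these are trivial because their external product is. \qed

\subsection{Proof of Corollary \ref{cor:surface}}

It is shown in \cite[\S2.3]{IU05} that the curves on $S$ of canonical degree zero are $-2$-curves and that they form disjoint chains. They are finite in number because $K_S$ is big. Contracting them \cite{Art62} gives a crepant resolution $S\to Y$ of type $A$ which satisfies $(*)$. By \cite[Theorem 1.5]{IU05}, $\Auteq D(S)$ is generated by $A(S)$ and the $T_{\owe_C(a)}$. Now apply Theorem \ref{thm:absolute}. \qed

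\section{Subalgebras and connections}\label{sec:tools}

\subsection{Sums of two subalgebras}

Let $\mc A=\prod_{k}\End_\CC(H_k)$ be a non-zero finite-dimensional semisimple algebra. By the \emph{rank} of an idempotent of $\mc A$ we mean its rank on $H=\bigoplus_kH_k$. Subalgebras contain the unit.

\begin{lemma}\label{lem:algebra}
If $\mc A=P+Q$ for two subalgebras $P$ and $Q$, then $P$ or $Q$ contains an idempotent of rank one.
\end{lemma}

\begin{proof}
Suppose that $P$ contains no such idempotent. Let $S_1,\dots,S_l$ be the simple $P$-modules. Let $a_j=\dim S_j$, and let $m_j$ be the multiplicity of $S_j$ as a composition factor of $H$. A primitive idempotent of $P$ belonging to $S_j$ has rank $m_j$. It is non-zero, so $m_j\ge2$.

Choose a composition series of each $H_k$ as a $P$-module. The radical of $P$ is strictly block triangular with respect to these flags, and the diagonal blocks have total dimension $\sum_jm_ja_j^2$. Hence
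\[
\dim P=\sum_ja_j^2+\dim\rad P\le\sum_ja_j^2+\frac12\Bigl(\dim\mc A-\sum_jm_ja_j^2\Bigr)\le\frac12\dim\mc A.
\]
If $Q$ also contained no idempotent of rank one, the same bound would hold for $Q$. Since $1\in P\cap Q$, we would get $\dim(P+Q)<\dim\mc A$.
\end{proof}

\subsection{Connections along a vector field}

Let $Z$ be a noetherian $\CC$-scheme and $\theta$ a $\CC$-linear derivation of $\owe_Z$. For an $\owe_Z$-module $F$, let $J(F)$ be $F\oplus F$ with the module structure
\[
a\cdot(s,s')=(as,\;as'+\theta(a)s).
\]
The functor $J$ is exact, and there is a natural exact sequence $0\to F\to J(F)\to F\to0$. For a perfect complex $F$ it defines a class
\[
\mathrm{ob}(F)\in\Hom^1(F,F).
\]
A \emph{connection} on $F$ is a section of $J(F)\to F$ in the derived category. One exists if and only if $\mathrm{ob}(F)=0$.

A connection on $F$ induces one on every direct summand of $F$, by composing with the inclusion and the projection. The construction commutes with pull-back along morphisms compatible with the derivations. In particular it commutes with localization, with completion, and with restriction to a closed subscheme whose ideal is preserved by $\theta$.

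If $\theta$ induces the zero derivation on such a subscheme $Z'$, then $J(F|_{Z'})=F|_{Z'}\oplus F|_{Z'}$. A connection then restricts to $(\id,N)$ for some $N\in\End(F|_{Z'})$, which we call its \emph{residue}.

The next lemma is a version for complexes of a classical fact about regular singular connections (compare \cite{Del70}).

\begin{lemma}\label{lem:connection}
Let $F$ be a perfect complex over $\CC[[x]]$ with a connection along $\theta=a(x)\,d/dx$. Assume one of the following.
\begin{enumerate}
\item $a(0)\ne0$.
\item $a$ has a simple zero at $0$, and the residue has only one eigenvalue on $\bigoplus_iH^i(F|_0)$.
\end{enumerate}
If $F|_0\neq0$, then $F$ is non-zero at the generic point.
\end{lemma}

\begin{proof}
Represent $F$ by a bounded complex of finite free modules with differential $\delta\equiv0\pmod x$. The connection is represented by a chain map $F\to J(F)$. Its first component is homotopic to the identity, so it is congruent to the identity modulo $x$ and is invertible. Composing with its inverse does not change the residue, so we may assume that the chain map is $(\id,\nabla)$.

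In a basis, $\nabla=\theta+N(x)$ for a matrix $N(x)$. The equation $\nabla\delta=\delta\nabla$ reads
\[
\theta(\delta)+[N(x),\delta]=0.
\]
Suppose that $\delta\ne0$, and write $\delta=x^k\delta_k+\cdots$ with $k\ge1$ and $\delta_k\neq0$. In case (1), the coefficient of $x^{k-1}$ gives $k\,a(0)\delta_k=0$, which is impossible. In case (2), the coefficient of $x^k$ gives
\[
[N(0),\delta_k]=-k\,a'(0)\,\delta_k.
\]
This is also impossible, because $N(0)$ has a single eigenvalue and so $[N(0),-]$ is nilpotent. Hence $\delta=0$, and the lemma follows.
\end{proof}

\section{Proof of Key Proposition}\label{sec:key}

Fix a singular point $y\in Y$ and a point $q\in M$ with $q\ne p$. We have to show that $\Supp E$ does not meet $f^{-1}(y)\times\{q\}$.

Take $R$, $t_j$ and $C=C_0\cup\dots\cup C_{n+1}$ as in Definition \ref{def:A}, so that $f^{-1}(y)=C_1\cup\dots\cup C_n$. Put $\bar R=\CC[[u,v]]/(uv)$. Let $E_C$ be the pull-back of $E$ to $C\times M$; it is a perfect complex.

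\subsection{Restriction to the chain}

The ring $R$ and the scheme $X\times_Y\Spec R$ are Cohen--Macaulay, and the $t_j$ cut out a curve in each. So the $t_j$ form a regular sequence on both. By condition (1), flat base change and (F3),
\begin{equation}\label{eq:free}
\Hom^1(E_C,E_C)\text{ is a free }\bar R\text{-module}.
\end{equation}

Let $\eta$ be the generic point of $C_0$ or $C_{n+1}$. Since $\bar R$ is regular at $\eta$, so is $R$, and hence $\eta$ maps into $U$. By condition (2),
\begin{equation}\label{eq:generic}
E_C|_{\eta\times M}\cong\owe_\eta\boxtimes\owe_p.
\end{equation}

\subsection{A logarithmic connection}

On $C_0$ and $C_{n+1}$ take the vector fields $u\,d/du$ and $v\,d/dv$. On each $C_i\cong\PP^1$ take a non-zero vector field vanishing at the two nodes. These fields have simple zeros at the nodes and no other zeros. Since they vanish at the nodes, together they define a derivation $\theta$ of $\owe_C$. We extend it to $C\times M$ by letting it act as zero on $\owe_M$.

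By \eqref{eq:generic}, the class $\mathrm{ob}(E_C)$ vanishes at both generic points of $\Spec\bar R$. By \eqref{eq:free} it is zero. So $E_C$ has a connection, and so does every direct summand of each $E_C|_{C_i\times M}$.

\subsection{Cutting at the nodes}

Let $C^+$ be the disjoint union of the $C_i$ with $i$ even, and $C^-$ that of the $C_i$ with $i$ odd. Let $\mc N$ be the set of nodes. Each node lies on one component of $C^+$ and one of $C^-$, so there is an exact sequence
\[
0\to\owe_C\to\owe_{C^+}\oplus\owe_{C^-}\to\owe_{\mc N}\to0.
\]
Write $E^\pm=E_C|_{C^\pm\times M}$ and $V=E_C|_{\mc N\times M}$. Tensoring with $E_C$ and applying $\Hom(E_C,-)$, we obtain an exact sequence of $\bar R$-modules
\[
\End E^+\oplus\End E^-\longrightarrow\End V\longrightarrow\Hom^1(E_C,E_C).
\]
The first map is the difference of the two restriction homomorphisms. The maximal ideal of $\bar R$ kills $\End V$, and by \eqref{eq:free} it kills no non-zero element of the last term. Hence
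\begin{equation}\label{eq:onto}
\End E^+\oplus\End E^-\longrightarrow\End V\quad\text{is surjective.}
\end{equation}

\begin{lemma}\label{lem:nodes}
$\Supp V$ does not meet $\mc N\times\{q\}$.
\end{lemma}

\begin{proof}
The category $D(\mc N\times M)$ is Krull--Schmidt. So $\End V/\rad\End V$ is a product of matrix algebras, one for each isomorphism class of indecomposable summands of $V$. Call an indecomposable summand \emph{marked} if its support meets $\mc N\times\{q\}$, and let $\mc A$ be the product of the factors belonging to marked summands. If $e\in\End V$ is an idempotent, the rank of its image in $\mc A$ is the number of marked summands in a decomposition of $eV$.

Suppose that $\mc A\ne0$. By \eqref{eq:onto}, $\mc A$ is the sum of the images of the algebras $\End E^+$ and $\End E^-$. By Lemma \ref{lem:algebra}, one of the two images contains an idempotent $\bar e$ of rank one. The two cases are treated alike, so say it is the image of $\End E^+$.

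Choose a preimage of $\bar e$. The $\bar R$-subalgebra that it generates is commutative and finite over the complete local ring $\bar R$, so it is a product of local rings. Therefore $\bar e$ lifts to an idempotent of $\End E^+$. The corresponding direct summand of $E^+$ has exactly one marked summand $W$ in its restriction to $\mc N\times M$.

Let $\nu$ be the node over which $W$ lies, and let $C_i$ be the component of $C^+$ containing $\nu$. Let $F$ be the part of our direct summand on $C_i\times M$, and put $F_q=F|_{C_i\times\{q\}}$. Then:
\begin{itemize}
\item[(a)] $F|_{\{\nu\}\times M}=W\oplus W'$, where $W|_q\neq0$ and $W'|_q=0$;
\item[(b)] if $C_i$ contains a second node, then $F_q$ vanishes there.
\end{itemize}

Choose a connection on $F$. Its residue at $\nu$ is an endomorphism of $W\oplus W'$. Since $W$ is indecomposable, $\End W$ is a finite-dimensional local $\CC$-algebra. So the component of the residue in $\End W$ is a scalar plus a nilpotent element. By (a), the residue of the induced connection on $F_q$ is the restriction of this component to $q$, and it has only one eigenvalue.

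By Lemma \ref{lem:connection}(2), applied to the completion at $\nu$, the complex $F_q$ is non-zero at the generic point of $C_i$. If $i=0$ or $i=n+1$, this contradicts \eqref{eq:generic}, because $q\ne p$. Otherwise the support of $F_q$ is all of $C_i\cong\PP^1$, which contradicts (b). Hence $\mc A=0$.
\end{proof}

\subsection{End of the proof}

Let $1\le i\le n$ and put $G=E_C|_{C_i\times\{q\}}$. By Lemma \ref{lem:nodes}, $G$ vanishes at the two nodes of $C_i$, and hence at the generic point. At any other point of $C_i$ the field $\theta$ is non-zero. Since $G$ has a connection, Lemma \ref{lem:connection}(1) shows that $G$ vanishes there too.

Thus $G=0$ for every such $i$, and $\Supp E$ does not meet $f^{-1}(y)\times\{q\}$. This holds for all singular points $y$ and all $q\ne p$. Together with condition (2), it proves Key Proposition. \qed

\end{document}
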